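\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\tO}{\widetilde O}
\newcommand{\Var}{\operatorname{Var}}

\title{Root-$n$ Inference for Cumulative Probability Models with Proportionally Many Cluster Effects and Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cumulative probability model (CPM) allows a continuous response to be analyzed without choosing a transformation. With clustered data one often needs an effect for every cluster, and the number of coefficients $p$ is then proportional to the number of observations $n$. Likelihood methods generally fail in this setting, and existing remedies rely on special designs, large clusters or sparsity. We show that the CPM with the logit link has no such limitation. A Stein identity for the logistic distribution gives estimating equations for the transformation that do not involve the regression coefficients. The equations depend only on ranks, need no binning, and have exactly one solution. For an arbitrary fixed design with $p/n$ bounded away from one, and under a tail condition on the linear predictor, the transformation can be estimated at rate $n^{-1/2}$, and every contrast is estimated at the rate that least squares would attain if the transformation were known. We prove asymptotic normality and give consistent standard errors. The same construction applies to marginal models with unspecified within-cluster dependence, where it permits any fixed working correlation with fully continuous data. In contrast, we give a design in which binning the response at fixed cutpoints makes consistent estimation impossible.

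\textbf{Key words}: Clustered data; Cumulative probability model; Estimating equation; Incidental parameters; Stein identity; Transformation model.
\end{abstract}

\section{Introduction}

Skewed continuous responses are often collected in clusters, and conclusions drawn from a linear model may depend on how the response was transformed. The cumulative probability model (CPM) avoids this choice by leaving the transformation unspecified (Zeng and Lin, 2007; Liu et al., 2017). Tian et al.\ (2022) extended CPMs to clustered data through generalized estimating equations (GEE; Liang and Zeger, 1986). Their models are marginal, and with exchangeable or autoregressive working correlation the response has to be binned when it has many distinct values. The asymptotic theory that they use assumes a fixed number of coefficients and a response censored at both ends (Li et al., 2022).

If the transformation were known, the analyst would have much more freedom. Least squares accepts any working correlation. It also accepts an intercept and a slope for each subject, crossed effects for patients and providers, or hundreds of adjustment variables, and it remains unbiased when the number of coefficients $p$ is a fixed fraction of the sample size $n$. We ask whether this freedom survives when the transformation is unknown. Maximum likelihood is not a promising route, since it is typically inconsistent when $p$ is proportional to $n$. This is the incidental parameter problem of Neyman and Scott (1948); see Sur and Cand\`es (2019) for logistic regression and Ye, Zhang and Zhou (2022) for the Cox model, both with Gaussian covariates.

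Solutions are known for special structures. When each cluster has a single intercept, comparisons within clusters remove it (Abrevaya, 1999; Horowitz and Lee, 2004; Chen, 2010; Muris, 2017; Botosaru, Muris and Pendakur, 2023). Several of these papers allow more general error distributions or transformations than we do, but their methods rely on that particular design. Bias corrections for more complex effects require many observations per effect (Fern\'andez-Val and Weidner, 2018). Klaassen, Kueck and Spindler (2017) treat many covariates under sparsity, with a parametric transformation. Results for general designs with $p$ proportional to $n$ are available for linear models (Cattaneo, Jansson and Newey, 2018; Kline, Saggio and S{\o}lvsten, 2020). We know of no such result for a model with an unknown transformation.

In this paper we answer the question for the logit link. Specifically, we show that 1) the transformation can be estimated from a monotone system of equations in which the regression coefficients do not appear; 2) for any design with $p/n$ bounded away from one, least squares applied to the estimated transformed responses attains the same rate as with the true transformation, for every contrast; and 3) the resulting estimators are asymptotically normal under a Lindeberg condition, with standard errors that remain valid even when the individual cluster effects cannot be estimated consistently. We assume neither sparsity nor a distribution for the covariates. The method also fits the marginal model of Tian et al.\ (2022) with a working correlation and without binning.

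Section 2 reviews the model and the identity on which the method rests. Section 3 presents the estimators, and Section 4 gives their asymptotic properties. Section 5 applies the results to common designs and examines the effect of binning. Section 6 discusses limitations. All proofs are in the Web Appendices.

\section{Review of Methods}

Index the observations by $i=1,\dots,n$. The CPM with the logit link is
\begin{equation}\label{model}
h(Y_i)=Z_i=\mu_i+\epsilon_i,\qquad \mu=X\beta ,
\end{equation}
where $h$ is an unknown, continuous, strictly increasing function onto $\mathbb R$, and each $\epsilon_i$ has the logistic distribution function $F(t)=1/(1+e^{-t})$, with density $f$. Equivalently, $\operatorname{logit}\Pr(Y_i\le y)=h(y)-\mu_i$. The $n\times p$ matrix $X$ is treated as fixed, and its column space contains the constant vector. We write $P$ for the orthogonal projection onto this space. Since $h$ is determined only up to a constant, we take $\sum_i\mu_i=0$.

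In a \emph{cluster-specific} model, $X$ includes columns for the cluster effects and the errors are independent. Random effects are covered by conditioning on them. In a \emph{marginal} model, the errors within a cluster have an unspecified joint distribution. To treat both cases together, we partition the errors into independent \emph{blocks}. These are single observations in the first case and clusters in the second.

For $x\ne0$, let
\[
K(x)=-\log(1-e^{-|x|}),\qquad k(x)=-K'(x)=\frac{\operatorname{sign}(x)}{e^{|x|}-1},\qquad \kappa(x)=K''(x)=\frac{e^{|x|}}{(e^{|x|}-1)^2}.
\]
Note that $\kappa(x)\ge e^{-|x|}$. The Fourier transform of $f$ is $\pi\omega/\sinh(\pi\omega)$, and that of $K$ is $2\sum_{j\ge1}(j^2+\omega^2)^{-1}=\{\pi\omega\coth(\pi\omega)-1\}/\omega^2$. Comparing transforms gives $\int_t^\infty sf(s)\,ds=(K*f)(t)$. Integration by parts then shows that, for any absolutely continuous $a$ whose derivative has at most polynomial growth,
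\begin{equation}\label{stein}
E\{\epsilon_i a(Z_i)\}=E\{\cK a(Z_i)\},\qquad
\cK a(z)=\int a'(z+x)K(x)\,dx=\int\{a(z+x)-a(z)\}k(x)\,dx .
\end{equation}
This is a case of the Stein identity for infinitely divisible laws (Averkamp and Houdr\'e, 2006; Arras and Houdr\'e, 2019). Its useful feature is that the function $\cK a$ does not depend on $\mu_i$.

\section{Methods}

\subsection{Estimating the Transformation}

Let $W$ be a symmetric, nonnegative definite $n\times n$ matrix such that $WX=0$ and $W_{ij}=0$ for distinct $i,j$ in the same block. Write $m_i=W_{ii}$. With independent errors we take $W=I-P$, so that $WZ$ is the vector of least squares residuals. Because $WZ=W\epsilon$, identity (\ref{stein}) shows that
\begin{equation}\label{U}
U(a)=a(Z)^TWZ-\sum_i m_i\,\cK a(Z_i)
\end{equation}
has mean zero for every $a$ and every $\beta$. Here and below, functions are applied to vectors coordinatewise. Moment functions of this kind, which are free of the incidental parameters, are the aim of functional differencing (Bonhomme, 2012).

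We impose one such equation at each gap between successive responses. Let $\cZ$ be the set of vectors $z$ with $z_i<z_j$ whenever $Y_i<Y_j$. For any vector $b$, let $b_{(j)}$ be the coordinate that belongs to the $j$th smallest response. For $z\in\cZ$ and $j=1,\dots,n-1$, define
\begin{equation}\label{ee}
\Psi_j(z)=\sum_{i:\,Y_i>Y_{(j)}}(Wz)_i-\frac1{z_{(j+1)}-z_{(j)}}\int_{z_{(j)}}^{z_{(j+1)}}\sum_i m_iK(t-z_i)\,dt .
\end{equation}
We solve $\Psi_j=0$ subject to a loose bound $R=\log^2n$ on the range of $z$; the range of $Z$ is about $2\log n$. Precisely, $\hat z\in\cZ$ satisfies $\sum_i\hat z_i=0$, $\hat z_{(n)}-\hat z_{(1)}\le R$, and
\begin{equation}\label{def}
\Psi_1(\hat z)=\dots=\Psi_{n-1}(\hat z)=-\lambda,
\end{equation}
where $\lambda\ge0$, and $\lambda=0$ unless the range equals $R$.

\begin{theorem}\label{t1}
If the responses are distinct and all $m_i>0$, there is exactly one such $\hat z$.
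\end{theorem}

The reason is that (\ref{ee}) defines a strictly monotone operator, the analogue for estimating equations of a strictly concave log-likelihood. The estimate depends on the responses only through their ranks. We set $\hat h(y)=\hat z_{(j)}$ for $Y_{(j)}\le y<Y_{(j+1)}$.

\subsection{Weights for Marginal Models}

For dependent errors, $W$ can be obtained by adapting a device of Hartley, Rao and Kiefer (1969). Write $P_{cd}$ for the submatrix of $P$ with rows in block $c$ and columns in block $d$, and $\|\cdot\|$ for the Euclidean or operator norm.

\begin{proposition}\label{p1}
If $\|P_{cc}\|\le1/6$ for all $c$, there is a block diagonal $\Lambda$ with $0\preceq\Lambda\preceq2I$ such that every diagonal block of $W=(I-P)\Lambda(I-P)$ is an identity matrix. Moreover, $\|\Lambda-I\|\le6\max_c\|P_{cc}\|$.
\end{proposition}

This condition still allows $p$ to be a fixed fraction of $n$.

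\subsection{Regression Coefficients and Conditional Distributions}

Once $\hat z$ has been computed, it is analyzed as the response of a linear model. Any estimable linear function of $\beta$ can be written as $\theta=v^T\mu$, and we estimate it by $\hat\theta=v^T\hat z$. For example, $v^T$ may be a row of $(X^TV^{-1}X)^{-1}X^TV^{-1}$, where $V$ is the identity or any fixed working correlation matrix. Since $\mu$ and $\hat z$ are centered, we may and do assume that $\sum_iv_i=0$.

To estimate $h$ at a single point we smooth $\hat h$ slightly. Let $\rho$ be a real Schwartz function whose Fourier transform equals one on $[-1,1]$ (a flat-top kernel; Politis and Romano, 1999). Put $\ell=1/\log n$ and $\rho_\ell(t)=\rho(t/\ell)/\ell$. Let $\tilde h(y)$ be the root nearest to $\hat h(y)$ of
\[
\hat G(t)=\frac1n\sum_iI(Y_i\le y),\qquad\text{where}\quad \hat G(t)=\frac1n\sum_i\int_{-\infty}^{t-\hat z_i}\rho_\ell(s)\,ds ,
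\]
and let $\tilde h(y)=\hat h(y)$ if there is no root. At a covariate value $x$ with $x^T\beta=\theta$, the conditional distribution function is estimated by $F\{\tilde h(y)-\hat\theta\}$.

\subsection{Standard Errors}

The linearization of the estimating equations is the bilinear form
\[
B_z(\psi,a)=\psi(z)^TWa(z)+\sum_im_i\int a'(z_i+x)\{\psi(z_i+x)-\psi(z_i)\}k(x)\,dx .
\]
Integration by parts gives
\begin{equation}\label{pos}
B_z(a,a)=a(z)^TWa(z)+\frac12\sum_im_i\int\{a(z_i+x)-a(z_i)\}^2\kappa(x)\,dx .
\end{equation}
Let $\cP$ be the space of polynomials $\psi$ in $F(t)$ of degree at most $M=\lceil\log n\rceil$ with $\int\psi f=0$. By (\ref{pos}), there is a unique $\hat a\in\cP$ with $B_{\hat z}(\psi,\hat a)=v^T\psi(\hat z)$ for all $\psi\in\cP$. Given a function $a$, write
\[
u(z)=v-Wa(z),\qquad \Phi(z)=v^Tz-a(z)^TWz+\sum_im_i\cK a(z_i),
\]
and, with $e_i$ the $i$th unit vector,
\begin{equation}\label{V}
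\cV(z,a)=\sum_i\int u_i(z+xe_i)\{\Phi(z+xe_i)-\Phi(z)\}k(x)\,dx .
\end{equation}
With independent errors we estimate the variance of $\hat\theta$ by $\hat\tau_1^2=\cV(\hat z,\hat a)$. Formula (\ref{V}) is a logistic counterpart of the second order Stein formula of Bellec and Zhang (2021), and it uses no estimate of $\mu$. In a marginal model with few covariates we use the sandwich estimator
\[
\hat\tau_2^2=\sum_c\Big(\sum_{i\in c}\hat\xi_i\Big)^2,\qquad
\hat\xi_i=\{(I-P)\hat z\}_i\,\{v-W\hat a(\hat z)\}_i+\cK\hat a(\hat z_i).
\]

\section{Asymptotic Properties}

The design, $\beta$, $h$, $v$ and the within-block dependence may all change with $n$. The constant $C_0$ is fixed, and $\lesssim$ denotes inequality up to a factor that does not depend on $n$.

\begin{condition}\label{c1}
$n^{-1}\sum_ie^{2|\mu_i|}\le C_0$ and $\max_i|\mu_i|=o(\log n)$.
\end{condition}
\begin{condition}\label{c2}
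Each block has at most $C_0$ members, and $\Pr(|Z_i-Z_j|\le t)\le C_0t$ for all $t>0$ and all distinct $i,j$ in the same block.
\end{condition}
\begin{condition}\label{c3}
$W$ is nonrandom and as in Section 3.1, with $\|W\|\le C_0$, all $m_i>0$, and $\sum_im_i\ge n/C_0$.
\end{condition}

Condition \ref{c1} holds for bounded linear predictors. It also holds, with probability tending to one, for independent sub-Gaussian random effects or covariate scores $x_i^T\beta$. With independent errors and $W=I-P$, Condition \ref{c2} is empty. Condition \ref{c3} then requires only that $\operatorname{rank}(X)\le(1-1/C_0)n$ and that no observation has leverage one; such observations do not enter $Wz$ and can be removed first.

Write $B(\psi,a)=E\,B_Z(\psi,a)$.

\begin{theorem}\label{t2}
Assume Conditions \ref{c1}--\ref{c3}.

(a) For every nonrandom $v$ with $\sum_iv_i=0$ there is a bounded smooth function $a$, unique up to a constant, such that $B(\psi,a)=\sum_iv_iE\psi(Z_i)$ for all bounded Lipschitz $\psi$. It satisfies
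\[
\hat\theta-\theta=v^T\epsilon-U(a)+o_p(\|v\|),\qquad \tau^2:=\Var\{v^T\epsilon-U(a)\}\lesssim\|v\|^2 .
\]
In particular, $\hat\theta-\theta=O_p(\|v\|)$.

(b) The estimator $\hat h$ is uniformly consistent on $\{y:|h(y)|\le C_0\}$. For each $y$ in this set,
\[
\tilde h(y)-h(y)=O_p(n^{-1/2}).
\]
\end{theorem}

The term $v^T\epsilon$ is the error of the linear analysis with the true transformation, and $U(a)$ is the price of estimating $h$. The price is at most of order $\|v\|$, whatever the design. A coefficient that least squares estimates at rate $n^{-1/2}$ with $h$ known is therefore still estimated at that rate. Conditional probabilities have error $O_p(n^{-1/2}+\|v\|)$.

The order $\|v\|$ is optimal, even with $h$ known, when the errors are independent and $v$ is a least squares weight vector, that is, $Pv=v$. Indeed, the models with means $\mu$ and $\mu+v/\|v\|$ have Kullback--Leibler divergence at most $1/4$, while their values of $\theta$ differ by $\|v\|$.

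Normality requires that no single observation dominates.

\begin{condition}\label{c4}
$\max_i|v_i|=o(\|v\|)$, and $\max_i|\{W\psi(\mu)\}_i|=o(n^{1/2})$ for each fixed bounded continuous function $\psi$.
\end{condition}

\begin{theorem}\label{t3}
Assume Conditions \ref{c1}--\ref{c3} and $\|v\|\lesssim\tau$. The last assumption holds automatically, with $\tau^2\ge3\|v\|^2$, if the errors are independent and $Pv=v$.

(a) Under Condition \ref{c4}, $(\hat\theta-\theta)/\tau\to N(0,1)$ in distribution.

(b) If the errors are independent, then $\hat\tau_1^2/\tau^2\to1$ in probability.

(c) If $W$ is given by Proposition \ref{p1}, $\max_iP_{ii}\lesssim1/n$ and $\max_i|v_i|\lesssim n^{-1/2}\|v\|$, then $\hat\tau_2^2/\tau^2\to1$ in probability.
\end{theorem}

Thus $\hat\theta\pm1.96\,\hat\tau_1$ has asymptotic coverage $0.95$ under (a) and (b). Part (b) does not use Condition \ref{c4}, so Chebyshev's inequality gives a conservative interval of the optimal order for every design and every least squares contrast.

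\section{Applications}

\subsection{Cluster Effects and Many Covariates}

Suppose that each cluster has its own intercept, or its own intercept and slopes, and that the total number of coefficients is at most $(1-1/C_0)n$. Theorem \ref{t2} applies with clusters as small as two observations, and the effects may be related to the covariates in any way. It applies equally to crossed effects, to dense continuous covariates, and to combinations of these.

The second part of Condition \ref{c4} holds whenever $\max_i\sum_j|W_{ij}|=o(n^{1/2})$. This is so if cluster sizes are bounded and the common covariates, after adjustment for the cluster effects, have leverages tending to zero.

It also holds in probability for dense random designs. Suppose the rows $x_i$ are independent, $E(x_i^Tb)^4\lesssim\|b\|^4$, and the smallest eigenvalue of $X^TX/n$ stays bounded away from zero when any one row is deleted. Then $\{W\psi(\mu)\}_i=(1-P_{ii})\{\psi(\mu_i)-x_i^Tb_{-i}\}$, where the leave-one-out coefficient $b_{-i}$ is bounded in norm and independent of $x_i$. A union bound gives the claim.

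\subsection{Marginal Models with a Working Correlation}

Consider the setting of Tian et al.\ (2022), with fixed $p$, bounded covariates, and $X^TX/n$ bounded away from singularity. Take $v$ from an exchangeable or AR1 working correlation with a fixed parameter and eigenvalues bounded away from zero. The requirements in Theorem \ref{t3}(a) and (c) on $W$ and on $\max_i|v_i|$ then hold. Hence, under Condition \ref{c2} and provided $\|v\|\lesssim\tau$, Wald intervals based on $\hat\tau_2$ are valid whatever the true dependence. The response is neither binned nor censored. If $\sum_iv_if(t-\mu_i)\equiv0$, as when all covariate effects vanish, then $a$ is constant and $U(a)=0$. In that case $\hat\theta$ is asymptotically equivalent to linear GEE with the true transformation.

\subsection{Binning}

Binning is usually regarded as costing only some efficiency. With cluster effects it can cost much more. Consider $N$ clusters of size two with independent errors and
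\[
h(Y_{c1})=(-1)^c\beta+\alpha_c+\epsilon_{c1},\qquad h(Y_{c2})=\sqrt2\,\alpha_c+\epsilon_{c2},\qquad |\alpha_c|\le1,\quad|\beta|\le1 .
\]
Here $\alpha_c$ is a cluster-specific slope. With an overall intercept included, $p=N+2$, and the least squares weights for $\beta$ have norm of order $N^{-1/2}$. By Theorem \ref{t2}, $\beta$ is estimated at rate $N^{-1/2}$, uniformly in the parameters.

\begin{proposition}\label{p2}
If the responses in this model are binned at any fixed finite set of cutpoints, then no estimator of $\beta$ is uniformly consistent, even when $h$ is known.
\end{proposition}

The argument is of the type used by Chamberlain (2010) for binary panels. It shows that no analogue of Theorem \ref{t2} holds for ordinal responses with a fixed number of categories.

\section{Discussion}

We have shown that, for a continuous response, the proportional odds model accommodates the same designs as the linear model, with the same rates of convergence. The estimator of the transformation is unique and rank based. Its consistency does not depend on estimating the regression coefficients.

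The results have limitations. They are proved for the logit link only. Identity (\ref{stein}) has a version for every infinitely divisible error law with finite variance, and the convexity of $K$ on each half line, which gives monotonicity, corresponds to self-decomposability. The normal and extreme value laws have this property, so analogous equations exist for the probit and complementary log-log links. Our asymptotic proofs, however, use the exponential tails of the logistic density. We do not claim semiparametric efficiency. For dependent errors, the rates and the normal limit allow $p$ proportional to $n$, but we have justified standard errors only for bounded $p$. The working correlation is fixed in advance. Finally, we have not studied finite sample performance numerically.

\section*{Web Appendix A: Existence and Uniqueness}

For $z\in\cZ$ and $b\in\mathbb R^n$, let $b^z$ be the function that interpolates the points $(z_i,b_i)$ linearly and is constant beyond the extreme points. Since $W$ annihilates constants,
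\[
\Psi(z)[b]:=\sum_j(b_{(j+1)}-b_{(j)})\Psi_j(z)=b^TWz-\sum_im_i\int(b^z)'(t)K(t-z_i)\,dt .
\]
In particular, $\Psi(Z)[b]=U(b^Z)$. Definition (\ref{def}) implies
\begin{equation}\label{vi}
\Psi(\hat z)[z-\hat z]\ge0\ \text{ for all $z\in\cZ$ with range at most $R$},\qquad
\Psi(\hat z)[b]=0\ \text{ if } b_{(1)}=b_{(n)} .
\end{equation}

\begin{lemma}\label{l1}
Let $z,z^*\in\cZ$ and $\delta=(z^*-z)^z$. With $x=t-z_i$ and $\Delta=\delta(t)-\delta(z_i)$, put
\[
D_i(t)=K(x+\Delta)-K(x)+k(x)\Delta,\qquad \cD=\sum_im_i\int D_i(t)\,dt .
\]
Then $D_i(t)\gtrsim\Delta^2e^{-|x|}/(1+|\Delta|)$, and for all $b$,
\begin{align}
\Psi(z^*)[b]-\Psi(z)[b]&=B_z(\delta,b^z)-\sum_im_i\int(b^z)'(t)D_i(t)\,dt,\label{taylor}\\
\Psi(z^*)[z^*-z]-\Psi(z)[z^*-z]&=(z^*-z)^TW(z^*-z)+\cD .\label{mono}
\end{align}
\end{lemma}

\begin{proof}
The map $t\mapsto t+\delta(t)$ is piecewise linear, strictly increasing, and sends $z_i$ to $z_i^*$. Hence $x$ and $x+\Delta$ have the same sign, and $D_i(t)=\Delta^2\int_0^1(1-s)\kappa(x+s\Delta)\,ds$. The lower bound follows from $\kappa(x+s\Delta)\ge e^{-|x|-s|\Delta|}$.

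Since $b^{z^*}\{t+\delta(t)\}=b^z(t)$, a change of variables gives
\[
\int(b^{z^*})'(t)K(t-z_i^*)\,dt=\int(b^z)'(t)K(x+\Delta)\,dt ,
\]
which proves (\ref{taylor}). For (\ref{mono}), consider the function $t\mapsto\int_x^{x+\Delta}K(s)\,ds-K(x)\Delta$. It is absolutely continuous, also at $x=0$ where $\Delta=O(|x|)$, and it vanishes at $\pm\infty$. Its derivative is $D_i(t)+\delta'(t)\{K(x+\Delta)-K(x)\}$. Thus $\int\delta'(t)\{K(x)-K(x+\Delta)\}\,dt=\int D_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $z$ and $z^*$ are two solutions, (\ref{vi}) shows that the left side of (\ref{mono}) is at most zero. So $\cD=0$ and $z^*-z$ is constant, hence zero.

For existence, regard $\Psi=(\Psi_j)$ as a function of the gaps $d_j=z_{(j+1)}-z_{(j)}$. It is continuous on the compact convex set $\{d_j\ge\eta,\ \sum_jd_j\le R\}$, where $0<\eta<R/(n-1)$. By the theorem of Hartman and Stampacchia (1966), some $d$ in this set satisfies $\Psi(d)^T(d^*-d)\ge0$ for all $d^*$ in the set. Hence $\Psi_j=-\lambda+\nu_j$ with $\lambda,\nu_j\ge0$, where $\nu_j=0$ unless $d_j=\eta$, and $\lambda=0$ unless $\sum_jd_j=R$.

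The first sum in (\ref{ee}) is bounded in absolute value by a constant $C$ that does not depend on $\eta$. If some $d_j=\eta$, then $\lambda\ge-\Psi_j\ge K(\eta)\min_im_i-C$, which tends to infinity as $\eta\to0$. But then $\sum_jd_j=R$, so some $d_l\ge R/(n-1)$, and $\lambda=-\Psi_l\le C+d_l^{-1}\sum_im_i\int K$ is bounded. For small $\eta$ this is a contradiction. So all $\nu_j$ vanish, and (\ref{def}) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
For symmetric block diagonal $\Lambda$, block $c$ of $(I-P)\Lambda(I-P)$ is $\Lambda_c-\Gamma(\Lambda)_c$, where
\[
\Gamma(\Lambda)_c=P_{cc}\Lambda_c+\Lambda_cP_{cc}-\sum_dP_{cd}\Lambda_dP_{dc}.
\]
Since $\sum_dP_{cd}P_{dc}=P_{cc}$, the linear map $\Gamma$ has norm at most $3\max_c\|P_{cc}\|\le1/2$. The equation $\Lambda=I+\Gamma(\Lambda)$ therefore has a solution, and $\|\Lambda-I\|\le6\max_c\|P_{cc}\|\le1$.
\end{proof}

\section*{Web Appendix B: A Preliminary Rate}

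Conditions \ref{c1}--\ref{c3} are in force in Web Appendices B--E. We write $\tO_p(r_n)$ for a term that is $O_p(n^\eta r_n)$ for every $\eta>0$, and $\tO$ for the deterministic version. Let
\[
f_i=f(\cdot-\mu_i),\qquad g=\frac1n\sum_im_if_i,\qquad \|a\|_f^2=\int a^2f,\qquad \langle t\rangle=(1+t^2)^{1/2},
\]
and let $W^\circ$ be $W$ with its diagonal set to zero. If $\xi_i$ is a function of $Z_i$, write $\bar\xi_i=E\xi_i$ and $\tilde\xi_i=\xi_i-\bar\xi_i$. In particular, $\bar a_i=Ea(Z_i)$.

We have $e^{-|\mu_i|}f\le f_i\le e^{|\mu_i|}f$, and $|f_i^{(j)}|\lesssim f_i$ for each $j$. By Condition \ref{c1}, all but an arbitrarily small fraction of the $\mu_i$ lie in a fixed bounded interval. It follows that
\begin{equation}\label{basic}
g\asymp f\asymp e^{-|t|},\qquad \|\bar a\|\lesssim n^{1/2}\|a\|_f,\qquad \|f_i/g\|_{C^j}\lesssim e^{|\mu_i|}.
\end{equation}
Here $\|\cdot\|_{C^j}$ is the largest supremum norm of the derivatives of orders $0,\dots,j$.

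If $\xi_i$ and $\chi_i$ are functions of $Z_i$, then
\begin{equation}\label{hoef}
\chi^TW\xi-E(\chi^TW\xi)=\sum_im_i\{\chi_i\xi_i-E(\chi_i\xi_i)\}+\tilde\chi^TW^\circ\bar\xi+\bar\chi^TW^\circ\tilde\xi+\tilde\chi^TW^\circ\tilde\xi .
\end{equation}
The first three terms are sums over independent blocks. The last is a sum of uncorrelated terms indexed by pairs of distinct blocks. Since $\sum_iW_{ij}^2\le C_0^2$, we obtain $\Var(\chi^TW\xi)\lesssim n$ for uniformly bounded $\chi_i,\xi_i$, and also
\begin{equation}\label{varU}
\Var U(a)\lesssim n\big(\|\langle t\rangle a\|_f^2+\|\cK a\|_f^2\big).
\end{equation}

For $0<r\le2R$, let $\cH(r)$ be the class of functions $\delta$ with supremum norm and total variation at most $2R$, Lipschitz constant at most $n^4$, and $|\delta|\le rf^{-1/3}$.

\begin{lemma}\label{l2}
(a) Let $w_i$ be a function of $Z_i$ with $|w_i|\le A_i(1+|\epsilon_i|)$. Uniformly in $x$,
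\[
E\sup_{\delta\in\cH(r)}\Big|\sum_i\big[w_i\delta(Z_i+x)-E\{w_i\delta(Z_i+x)\}\big]\Big|\le\tO(1)\,r^{1/2}e^{|x|/3}\Big(\sum_iA_i^2\Big)^{1/2}.
\]
(b) Let $\xi_i$ be a function of $Z_i$ with $|\xi_i|\le1+|\epsilon_i|$, let $|\zeta|\le1$, and put
\[
J(\delta)=\delta(Z)^TW\xi+\sum_im_i\int\zeta(Z_i+x)\{\delta(Z_i+x)-\delta(Z_i)\}k(x)\,dx .
\]
Then $E\sup_{\delta\in\cH(r)}|J(\delta)-EJ(\delta)|=\tO\{(nr)^{1/2}+1\}$.
\end{lemma}

\begin{proof}
(a) Split the indices into at most $C_0$ sets of independent observations, symmetrize each sum, and condition on the data. Let $Q$ put mass $w_i^2/\|w\|^2$ at $Z_i+x$. The class $\cH(r)$ contains zero and has $L^2(Q)$ radius at most $\varrho=r(\int f^{-2/3}dQ)^{1/2}$. Its members are differences of monotone functions bounded by $4R$, so its entropy at scale $\eta$ is $\lesssim R/\eta$ for every $Q$ (van der Vaart and Wellner, 1996, Theorem 2.7.5). Dudley's inequality (ibid., Corollary 2.2.8) bounds the conditional expectation by a multiple of
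\[
\|w\|(R\varrho)^{1/2}\le(Rr)^{1/2}\Big\{\sum_iw_i^2f(Z_i+x)^{-2/3}\Big\}^{1/2},
\]
where we used $f\le1$. Now take expectations, using $f(Z_i+x)^{-2/3}\lesssim e^{2(|x|+|\mu_i|+|\epsilon_i|)/3}$ and $e^{\max_i|\mu_i|}=\tO(1)$.

(b) The diagonal part $\sum_im_i\xi_i\delta(Z_i)$ is covered by (a). The centered off-diagonal part is $\tilde\delta^TW^\circ\xi+\bar\delta^TW^\circ\tilde\xi$. Let $\mathcal I$ be a random union of blocks, each included independently with probability $1/2$. Then
\[
\tilde\delta^TW^\circ\xi=4E_{\mathcal I}\sum_{i\in\mathcal I}\tilde\delta_iw_i,\qquad w_i=\sum_{j\notin\mathcal I}W_{ij}\xi_j .
\]
Given $\mathcal I$ and the observations outside it, (a) applies, and $E\|w\|^2\lesssim n$. Next, $\bar\delta^TW^\circ\tilde\xi=\int\delta(t)\sum_if_i(t)(W^\circ\tilde\xi)_i\,dt$. The sum has standard deviation $\lesssim\{\sum_if_i(t)^2\}^{1/2}\lesssim n^{1/2}f(t)$. So this term contributes $\lesssim n^{1/2}r\int f^{2/3}=\tO\{(nr)^{1/2}\}$.

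In the integral term, the region $|x|<n^{-5}$ contributes $O(1)$ by the Lipschitz bound. For other $x$, apply (a) to each of the two summands, and use $\int_{|x|\ge n^{-5}}e^{|x|/3}|k(x)|\,dx\lesssim\log n$.
\end{proof}

From now on, $\delta=(\hat z-Z)^Z-\delta_0$, with the constant $\delta_0$ chosen so that $\int\delta f=0$, and $\cD$ is as in Lemma \ref{l1} with $z=Z$ and $z^*=\hat z$. Subtracting $\delta_0$ does not affect that lemma. Our normalizations give
\begin{equation}\label{d0}
\hat z_i-Z_i=\delta(Z_i)+\delta_0,\qquad \delta_0=-\frac1n\sum_i\{\delta(Z_i)+\epsilon_i\}.
\end{equation}

\begin{lemma}\label{l3}
For every $\eta>0$, $\delta\in\cH(n^{-1/6+\eta})$ with probability tending to one (for $\eta\ge1/6$, read $\cH(2R)$). Also $\cD$, $n\|\delta\|_f^2$, $\sum_i\delta(Z_i)^2$ and $\|\hat z-Z\|^2$ are all $\tO_p(n^{5/12})$.
\end{lemma}

\begin{proof}
With probability tending to one, $Z$ has range at most $R$, its gaps are at least $n^{-3}$ by Condition \ref{c2}, and $\sum_im_ie^{-|Z_i|}\gtrsim n$. On this event $\delta\in\cH(2R)$. By Lemma \ref{l1},
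\[
\cD\gtrsim\frac1R\sum_im_ie^{-|Z_i|}\int\{\delta(t)-\delta(Z_i)\}^2e^{-|t|}\,dt\gtrsim\frac nR\|\delta\|_f^2 .
\]
By (\ref{vi}) with $z=Z$ and by (\ref{mono}), $\cD\le-U(\delta)$. The process $U$ is $J$ with $\xi=\epsilon$ and $\zeta=-1$, and it has mean zero. Lemma \ref{l2}(b) with $r=2R$ therefore gives $\|\delta\|_f^2=\tO_p(n^{-1/2})$.

Next, $\delta'\ge-1$. If $|\delta(t)|=y$, then $|\delta|\ge y/2$ on an interval of length $y/2$ with endpoint $t$. Hence $\|\delta\|_f^2\gtrsim f(t)y^2\min(y,1)\gtrsim f(t)y^3/R$, which proves the first claim. Applying Lemma \ref{l2}(b) again, now with $r=n^{-1/6+\eta}$, gives the bounds on $\cD$ and $\|\delta\|_f$.

Finally, $\delta^2/(4R)\in\cH(r)$ whenever $\delta\in\cH(r)$. So Lemma \ref{l2}(a) gives $\sum_i\delta(Z_i)^2\lesssim n\|\delta\|_f^2+\tO_p(n^{5/12})$. The last bound follows from (\ref{d0}).
\end{proof}

\section*{Web Appendix C: The Linearized Equation}

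Let $C_b^\infty$ denote the functions whose derivatives of all orders, including order zero, are bounded. Define
\[
q(t)=t-\frac{\sum_im_i\mu_if_i(t)}{ng(t)},\qquad
Sa=\frac{\sum_i(W^\circ\bar a)_if_i}{ng},\qquad
Aa=a+qa'-\cK a',\qquad \cT=A+S .
\]
By (\ref{basic}), Condition \ref{c1} and the Cauchy--Schwarz inequality, for each $j$,
\begin{equation}\label{S}
\|q(t)-t\|_{C^j}\lesssim1,\qquad \|Sa\|_{C^j}\lesssim\|a\|_f .
\end{equation}
The integral in $B_z(\psi,a)$ equals $\cK(a'\psi)(z_i)-\psi(z_i)\cK a'(z_i)$. Identity (\ref{stein}) gives $\int g\,\cK b=\int bqg$. Therefore, for bounded Lipschitz $\psi$ and $a\in C_b^\infty$,
\begin{equation}\label{BT}
B(\psi,a)=n\int\psi\,(\cT a)\,g .
\end{equation}
Taking $\psi=1$ shows that $\int(\cT a)g=0$. We will also use
\begin{equation}\label{coer}
B(a,a)\gtrsim n\Big(\inf_{s\in\mathbb R}\|a-s\|_f^2+\|\cK a\|_f^2\Big).
\end{equation}
Both parts follow from (\ref{pos}). For the first, $g(z)\kappa(t-z)\gtrsim e^{-2|z|}f(t)$. For the second, use the Cauchy--Schwarz inequality and $k^2/\kappa=e^{-|x|}$.

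We need the following standard facts (H\"ormander, 1985, Section 18.1; Taylor, 2011, Chapter 13, Section 8). The class $S^m$ consists of symbols with $|\partial_t^i\partial_\omega^j\sigma(t,\omega)|\le C_{ij}\langle\omega\rangle^{m-j}$ on $\mathbb R^2$, and the corresponding operators are said to have order $m$. An operator of order $m$ maps the Sobolev space $H^s$ to $H^{s-m}$ and the H\"older--Zygmund space $C_*^s$ to $C_*^{s-m}$, for all real $s$. Suppose $\mathcal A$ has order one and $|\sigma(t,\omega)|\gtrsim|\omega|$ for large $|\omega|$, uniformly in $t$. Then for each $N$ there is a parametrix $\mathcal E$ of order $-1$ such that $\mathcal{EA}-I$ and $\mathcal{AE}-I$ have order $-N$. All the operator norms are controlled by finitely many $C_{ij}$ and the constants in the lower bound.

\begin{lemma}\label{l4}
Let $\varphi\in C_b^\infty$ satisfy $\int\varphi g=0$.

(a) The equation $\cT a=\varphi$ has a solution in $C_b^\infty$, unique up to a constant. The solution with $\int ag=0$ satisfies $\|a\|_{C^j}\lesssim\|\varphi\|_{C^j}$ for each $j\ge1$.

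(b) Suppose $\varphi=\varphi_1+\varphi_2$, where $\varphi_1$ is a Schwartz function, $\int|\varphi_1|\lesssim1$ and $\|\varphi_2\|_{C^2}\lesssim1$. Then $\Var U(a)\lesssim n$.
\end{lemma}

\begin{proof}
(a) We first invert $A$, using a semigroup of the kind employed for Stein equations by Arras and Houdr\'e (2019). Let $L_s$ be the symmetric pure jump L\'evy process with L\'evy density $\kappa$. Integration by parts shows that its generator is $a\mapsto\cK a'$. Let $X_s^t=t-\int_0^sq(X_r^t)\,dr+L_s$. All derivatives of $q$ are bounded and the noise is additive. Hence $\Pi_sb(t)=Eb(X_s^t)$ is in $C_b^\infty$ when $b$ is, and $\partial_s\Pi_sb=(I-A)\Pi_sb$. Thus
\[
A\int_0^re^{-s}\Pi_sb\,ds=b-e^{-r}\Pi_rb .
\]
Letting $r\to\infty$, the function $Hb=\int_0^\infty e^{-s}\Pi_sb\,ds$ satisfies $\|Hb\|_\infty\le\|b\|_\infty$ and $AHb=b$ as tempered distributions.

The operator $\langle t\rangle^{-1}A$ has symbol
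\[
\sigma(t,\omega)=\{iq(t)\omega+\pi\omega\coth(\pi\omega)\}/\langle t\rangle .
\]
By (\ref{S}), it lies in $S^1$ uniformly in $n$, and $|\sigma|\ge|\omega|(q^2+\pi^2)^{1/2}/\langle t\rangle\gtrsim|\omega|$. Applying a parametrix, and using $L^\infty\subset C_*^0$, gives $Hb\in C_b^\infty$ and
\begin{equation}\label{sch}
\|Hb\|_{C^j}\lesssim\|Hb\|_{C_*^{j+1}}\lesssim\|b\|_{C^j}+\|Hb\|_\infty\lesssim\|b\|_{C^j}.
\end{equation}

Let $S_1a=Sa+\int ag$. Let $\mathcal F$ be the finite dimensional space spanned by $\varphi$ and the functions $f_i/g$; it contains the constants. The map $b\mapsto b+S_1Hb$ sends $\mathcal F$ to itself, and we claim that it is injective. If $b+S_1Hb=0$, then $a=Hb$ satisfies $\cT a+\int ag=0$. So $B(a,a)/n+(\int ag)^2=0$ by (\ref{BT}). Then $a=0$ by (\ref{coer}), and $b=-S_1a=0$.

Hence $b+S_1Hb=\varphi$ for some $b$, and $a=Hb$ solves $\cT a+\int ag=\varphi$. Integrating against $g$ shows that $\int ag=0$. So $\cT a=\varphi$ and $a=H(\varphi-Sa)$. By (\ref{coer}), (\ref{BT}) and $g\asymp f$, we have $\|a\|_f^2\lesssim\int a\varphi g\lesssim\|a\|_f\|\varphi\|_\infty$. Now (\ref{S}) and (\ref{sch}) give the stated bound. Uniqueness follows from (\ref{coer}).

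(b) The operator $\mathcal A:b\mapsto A(\langle t\rangle^{-1}b)$ has symbol $\sigma$ modulo $S^0$, uniformly in $n$. Let $\mathcal E$ be its parametrix with $N=5$, and put $a_1=\langle t\rangle^{-1}\mathcal E\varphi_1\in C_b^\infty$. Since $L^1\subset H^{-1}$ and $H^4\subset C^2$, we have $\|a_1\|_{L^2(\mathbb R)}\lesssim1$ and $\|Aa_1-\varphi_1\|_{C^2}\lesssim1$. The operator $\cK$ is a bounded Fourier multiplier, so $\Var U(a_1)\lesssim n$ by (\ref{varU}). Also $\|\cT(a-a_1)\|_{C^2}\lesssim1$ by (\ref{S}). By (a), $a-a_1$ differs by a constant from a function with $C^2$ norm $\lesssim1$. Since $U$ vanishes on constants, $\Var U(a-a_1)\lesssim n$.
\end{proof}

\section*{Web Appendix D: Proof of Theorem \ref{t2}}

Put $\mathcal N(b)=\|\langle t\rangle b\|_f+\|\cK b\|_f+\|\cT b\|_f$, so that $\mathcal N(b)\lesssim\|b\|_{C^2}$. For $L\ge2$, let $a^{[L]}$ be $a$ multiplied by a smooth cutoff that equals one on $[-L+1,L-1]$, vanishes outside $[-L,L]$, and has derivatives bounded uniformly in $L$. For $b=a-a^{[L]}$, both $|\cK b(t)|$ and $|\cK b'(t)|$ are $\lesssim\|a\|_{C^2}\min(1,e^{|t|-L})$. With (\ref{S}), this gives
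\begin{equation}\label{trunc}
\mathcal N(a-a^{[L]})\lesssim Le^{-L/2}\|a\|_{C^2}.
\end{equation}

\begin{lemma}\label{l5}
If $a\in C_b^\infty$ is nonrandom and $\|a\|_{C^2}=\tO(1)$, then
\[
n\int\delta\,(\cT a)\,g=-U(a)+\tO_p(n^{23/48}).
\]
\end{lemma}

\begin{proof}
Take $L=(11/24)\log n$ and $b=a^{[L]}(Z)$. There are $\gtrsim n$ independent observations with bounded $\mu_i$, and their densities are $\gtrsim n^{-11/24}$ on $[-L-1,L+1]$. So, with probability tending to one, every subinterval of length $n^{-13/24}\log^2n$ contains some $Z_i$. Then $b_{(1)}=b_{(n)}=0$, and (\ref{vi}) and (\ref{taylor}) give
\[
0=U(b^Z)+B_Z(\delta,b^Z)-\sum_im_i\int(b^Z)'D_i .
\]
Since $D_i\ge0$, the last term is at most $\|(b^Z)'\|_\infty\cD=\tO_p(n^{5/12})$ in absolute value.

The interpolation error $e=b^Z-a^{[L]}$ vanishes at every $Z_i$, and $\|e'\|_\infty=\tO(n^{-13/24})$. Hence
\[
|U(e)|+|B_Z(\delta,e)|\lesssim n\|e'\|_\infty\Big\{1+\int\min(n^4|x|,2R)\,|k(x)|\,dx\Big\}=\tO(n^{11/24}).
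\]
We may thus replace $b^Z$ by $a^{[L]}$. Lemma \ref{l2}(b), with $\xi$ and $\zeta$ proportional to $a^{[L]}(Z)$ and $(a^{[L]})'$, together with Lemma \ref{l3}, gives
\[
B_Z(\delta,a^{[L]})=n\int\delta\,(\cT a^{[L]})\,g+\tO_p(n^{5/12}).
\]
Finally, replace $a^{[L]}$ by $a$. By (\ref{trunc}), the integral changes by $n\|\delta\|_f\,\tO(n^{-11/48})=\tO_p(n^{23/48})$. By (\ref{varU}) and (\ref{trunc}), $U$ changes by $\tO_p(n^{13/48})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(a)]
By homogeneity we may take $\|v\|=n^{1/2}$. The function $\varphi=\sum_iv_if_i/(ng)$ satisfies $\int\varphi g=0$ and, by (\ref{basic}), $\|\varphi\|_{C^j}\lesssim1$. By (\ref{BT}), the equation defining $a$ is $\cT a=\varphi$. Lemma \ref{l4} gives a solution with $\|a\|_{C^j}\lesssim1$, and then $\tau^2\lesssim n$ by (\ref{varU}). By (\ref{d0}) and Lemmas \ref{l2}(a), \ref{l3} and \ref{l5},
\[
\hat\theta-\theta-v^T\epsilon=\sum_iv_i\delta(Z_i)=n\int\delta\varphi g+\tO_p(n^{5/12})=-U(a)+\tO_p(n^{23/48}).\qedhere
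\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(b)]
Uniform consistency follows because $\delta_0\to0$, $\delta\to0$ locally uniformly, and the gaps of $Z$ in any bounded interval tend to zero.

Let $t_0=h(y)$, $g_0=n^{-1}\sum_if_i$ and $\gamma=\int\rho_\ell(t_0-t)g_0(t)\,dt=O(1)$. By Taylor's formula and Lemma \ref{l3},
\[
\hat G(t_0)=\frac1n\sum_i\int_{-\infty}^{t_0-Z_i}\rho_\ell-\frac1n\sum_i\rho_\ell(t_0-Z_i)(\hat z_i-Z_i)+\tO_p(n^{-7/12}).
\]
The first average differs from $n^{-1}\sum_iI(Y_i\le y)$ by $o_p(n^{-1/2})$. Indeed, the difference has variance $O(\ell/n)$. Its mean is $O(e^{-\pi/\ell})=O(n^{-\pi})$, by the flat-top property and the decay of the Fourier transform of $f$.

We have $n^{-1}\sum_i\rho_\ell(t_0-Z_i)=\gamma+\tO_p(n^{-1/2})$ and $\delta_0=\tO_p(n^{-7/24})$. By (\ref{d0}) and Lemma \ref{l2}(a), the second average is therefore
\[
\int\delta\varphi g-\frac\gamma n\sum_i\epsilon_i+o_p(n^{-1/2}),\qquad \varphi=\{\rho_\ell(t_0-\cdot)-\gamma\}\,g_0/g .
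\]
Here $\int\varphi g=0$ and $\|\varphi\|_{C^2}=\tO(1)$, and Lemma \ref{l4}(b) applies with $\varphi_1=\rho_\ell(t_0-\cdot)g_0/g$. Lemma \ref{l5} then gives $\int\delta\varphi g=O_p(n^{-1/2})$. Thus
\[
\hat G(t_0)-\frac1n\sum_iI(Y_i\le y)=O_p(n^{-1/2}).
\]
Finally, $\sup_t|\hat G'(t)-g_0(t)|\to0$ in probability. Replacing $\hat z$ by $Z$ changes $\hat G'$ by $O(\ell^{-2}n^{-1/2}\|\hat z-Z\|)$, and the resulting kernel estimate has error $O_p(\ell^{-1}n^{-1/2})$. Since $g_0\asymp f$, with probability tending to one there is exactly one root in $[t_0-1,t_0+1]$, and it is within $O_p(n^{-1/2})$ of $t_0$. It is the root nearest to $\hat h(y)$ because $\hat h$ is consistent.
\end{proof}

\section*{Web Appendix E: Proof of Theorem \ref{t3}}

Again let $\|v\|=n^{1/2}$, and note that $\Phi(Z)-\theta=v^T\epsilon-U(a)$.

\emph{The lower bound on $\tau$.} Suppose the errors are independent and $Pv=v$. Then $E\Phi(Z+sv)=v^T(\mu+sv)$ for all $s$, because $W(\mu+sv)=0$. Differentiating at $s=0$ shows that $\Phi(Z)$ has covariance $\|v\|^2$ with the score $\sum_iv_i\{2F(\epsilon_i)-1\}$. The score has variance $\|v\|^2/3$, so $\tau^2\ge3\|v\|^2$.

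\medskip
\emph{Part (a).} With $v^*=v-W^\circ\bar a$,
\begin{equation}\label{dec}
\Phi(Z)-\theta=\sum_i\xi_i-\epsilon^TW^\circ\tilde a,\qquad \xi_i=\epsilon_i\{v_i^*-m_ia(Z_i)\}+m_i\cK a(Z_i).
\end{equation}
The $\xi_i$ have mean zero, and $\|v^*\|^2\lesssim n$. We have $\bar a_i=\psi_n(\mu_i)$, where the functions $\psi_n=a*f$ are uniformly bounded and uniformly Lipschitz. Every subsequence has a further subsequence that converges locally uniformly to a bounded continuous $\psi$. Along it, $\|\bar a-\psi(\mu)\|=o(n^{1/2})$ by Condition \ref{c1}. Condition \ref{c4} therefore gives $\max_i|v_i^*|=o(n^{1/2})$.

Expression (\ref{dec}) is affine in each of the independent, centered vectors $(\xi_i,\epsilon_i,\tilde a_i)_{i\in c}$. Following Lindeberg, replace these one at a time by Gaussian vectors with the same covariance. Since $\sum_jW_{ij}^2\le C_0^2$, the part that involves block $c$ has third absolute moment $\lesssim1+\sum_{i\in c}|v_i^*|^3$ at every stage. For a test function with bounded third derivative, applied to (\ref{dec}) divided by $\tau$, the total change in expectation is $\lesssim n^{-3/2}\sum_i(1+|v_i^*|^3)\to0$.

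The Gaussian version has mean zero and variance $\tau^2$. After diagonalization it equals $\sum_j\{l_jN_j+\lambda_j(N_j^2-1)\}$, with independent standard normal $N_j$ and $\max_j|\lambda_j|\lesssim\|W^\circ\|=o(\tau)$. Its characteristic function at $s/\tau$ therefore tends to $e^{-s^2/2}$. Theorem \ref{t2}(a) completes the proof of (a).

\medskip
\emph{Estimation of $a$.} We use three classical inequalities for polynomials of degree $M$ on $[0,1]$ (DeVore and Lorentz, 1993, Chapters 4 and 7). The supremum norm is at most $M+1$ times the $L^2$ norm. Differentiation multiplies the supremum norm by at most $2M^2$. A function with $C^3$ norm one can be approximated in $C^2$ with error $O(1/M)$. The first two imply that, for $\psi\in\cP$,
\begin{equation}\label{inv}
\|\psi\|_{C^j}\lesssim M^{2j+1}\|\psi\|_f,\qquad \|\langle t\rangle\psi\|_f\lesssim(\log M)\|\psi\|_f ;
\end{equation}
for the second bound, split the integral at $|t|=4\log M$.

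With $L=(\log M)/4$, the function $a^{[L]}\circ F^{-1}$ has $C^3$ norm $\lesssim M^{3/4}$. By (\ref{trunc}), there is thus a polynomial $a^*$ in $F$, of degree at most $M$, with $\mathcal N(a-a^*)\lesssim M^{-1/9}$. Adding a constant to $a$ changes none of the quantities being studied, so we may assume $a^*\in\cP$.

Let $a_M\in\cP$ solve $B(\psi,a_M)=B(\psi,a)$ for all $\psi\in\cP$, and put $e=a_M-a^*$. By (\ref{BT}),
\[
B(e,e)=B(e,a-a^*)\lesssim n\|e\|_fM^{-1/9}.
\]
By (\ref{coer}), $\|e\|_f+\|\cK e\|_f\lesssim M^{-1/9}$. With (\ref{inv}) we obtain
\begin{equation}\label{aM}
\|\langle t\rangle(a_M-a)\|_f+\|\cK(a_M-a)\|_f\to0,\qquad \|a_M\|_{C^3}=\tO(1).
\end{equation}

Express the equations for $\hat a$ and $a_M$ in a basis of $\cP$ that is orthonormal for $\|\cdot\|_f$. Replacing $\hat z$ by $Z$ changes each coefficient, and each right side, by $\tO(n^{1/2})\|\hat z-Z\|=\tO_p(n^{17/24})$. Taking expectations changes them by a further $\tO_p(n^{1/2})$, by (\ref{hoef}). The population matrix has an inverse of norm $\lesssim1/n$, by (\ref{coer}). Hence
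\begin{equation}\label{ahat}
\|\hat a-a_M\|_{C^3}=\tO_p(n^{-7/24}).
\end{equation}

\medskip
\emph{Part (b).} Fix any function in $C_b^\infty$, for the moment also denoted by $a$. Let $\cK_i$ be $\cK$ acting on the $i$th coordinate. Then $\Phi(Z)-\theta=\sum_i\{\epsilon_iu_i(Z)-\cK_iu_i(Z)\}$. Applying (\ref{stein}) in each coordinate to $u_i\Phi$ gives
\[
\Var\Phi(Z)=\sum_iE\{\cK_i(u_i\Phi)-\Phi\,\cK_iu_i\}(Z)=E\,\cV(Z,a).
\]
Write $u=u(z)$ and $y=Wz$. Let $\Delta$ and $\Delta^*$ be the increments of $a$ and $\cK a$ from $z_i$ to $z_i+x$. The integrand in (\ref{V}) is
\[
(u_i-m_i\Delta)\{x(u_i-m_i\Delta)-y_i\Delta+m_i\Delta^*\}k(x).
\]
Since $\int xk(x)\,dx=\pi^2/3$,
\begin{equation}\label{Vexp}
\cV(z,a)=\frac{\pi^2}3\|u\|^2+\sum_i\{\alpha_{i1}(z_i)u_i+\alpha_{i2}(z_i)u_iy_i+\alpha_{i3}(z_i)y_i+\alpha_{i4}(z_i)\}.
\end{equation}
Each $\alpha_{ij}$ is linear or quadratic in $a$, and has $C^1$ norm $\lesssim(1+\|a\|_{C^3})^2$.

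Now take $a=a_M$. Then $\|u\|=\tO(n^{1/2})$, and differentiating (\ref{Vexp}) gives
\[
\|\nabla_z\cV(z,a_M)\|\le\tO(n^{1/2})\big(1+\max_i|y_i|\big).
\]
At $z=Z$ the variables $y_i=(W\epsilon)_i$ are uniformly sub-exponential, so $E\max_iy_i^2=\tO(1)$. The logistic law is log-concave and hence satisfies a Poincar\'e inequality (Bobkov, 1999). The product law inherits it with the same constant: $\Var\psi(Z)\lesssim E\|\nabla\psi(Z)\|^2$. Thus $\Var\cV(Z,a_M)=\tO(n)$.

Next, in (\ref{Vexp}) replace $Z$ by $\hat z$, first in the arguments of the $\alpha_{ij}$ and then in $u$ and $y$. By the Cauchy--Schwarz inequality, the change is $\tO_p(n^{1/2})\|\hat z-Z\|=\tO_p(n^{17/24})$. By (\ref{ahat}), replacing $a_M$ by $\hat a$ causes a change of the same order. Therefore
\[
\hat\tau_1^2=\Var\{v^T\epsilon-U(a_M)\}+o_p(n)=\tau^2+o_p(n),
\]
where the last step uses (\ref{varU}) and (\ref{aM}).

\medskip
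\emph{Part (c).} Now $m_i=1$, $\operatorname{rank}(X)\lesssim1$, and all entries of $W^\circ$ are $O(1/n)$. The quadratic term in (\ref{dec}) has variance $O(1)$ and is uncorrelated with the linear term. The $\xi_i$ have bounded fourth moments. Hence $\sum_c(\sum_{i\in c}\xi_i)^2=\tau^2+o_p(n)$, and it suffices to show that $\|\hat\xi-\xi\|=o_p(n^{1/2})$.

We have $\|(I-P)\hat z-\epsilon\|\le\|\hat z-Z\|+\|P\epsilon\|=\tO_p(n^{5/24})$. The coordinates of $\epsilon$ and of $v-W\hat a(\hat z)$ are uniformly $\tO_p(1)$. So, by (\ref{ahat}), $\hat\xi$ is within $\tO_p(n^{5/24})$ of the vector with coordinates
\[
\epsilon_i\{v-Wa_M(Z)\}_i+\cK a_M(Z_i).
\]
By (\ref{aM}) and the bound on the entries of $W^\circ$, replacing $a_M$ by $a$ changes this vector by $o_p(n^{1/2})$. The result differs from $\xi$ by the vector with coordinates $\epsilon_i(W^\circ\tilde a)_i$, whose norm is $\tO_p(1)$. \qed

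\section*{Web Appendix F: Proof of Proposition \ref{p2}}

Let $\gamma_1<\dots<\gamma_{J-1}$ be the cutpoints on the scale of $h$. For $s=\pm1$, let $\pi_s(\beta,\alpha)\in\mathbb R^{J^2}$ be the vector of cell probabilities of a cluster with $(-1)^c=s$ and effect $\alpha$. As functions of $\alpha$, the coordinates of $\pi_s(0,\alpha)$ span the same space as the $J^2$ products of one of $1,F(\gamma_j-\alpha)$ with one of $1,F(\gamma_l-\sqrt2\alpha)$.

These products are rational functions of $(e^\alpha,e^{\sqrt2\alpha})$. As rational functions of two variables they are linearly independent, because their poles differ. No nonzero polynomial vanishes along the curve $(e^\alpha,e^{\sqrt2\alpha})$, $|\alpha|\le1$, because the exponents $j+\sqrt2\,l$ are distinct. Hence there are $J^2$ points $\alpha^{(j)}\in[-1,1]$ for which the vectors $\pi_s(0,\alpha^{(j)})$ form a basis.

Let $\bar\pi_s$ be the average of these vectors. For small $\beta\ne0$, the vectors $\pi_s(\beta,\alpha^{(j)})$ still form a basis. By continuity, the coefficients of $\bar\pi_s$ in this basis are positive. They sum to one because all the vectors are probability vectors. We thus have two priors on $(\alpha_1,\dots,\alpha_N)$, one under $\beta=0$ and one under a fixed $\beta\ne0$, that give the binned data the same distribution for every $N$. No estimator can be consistent under both. \qed

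\end{document}
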